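\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\rk}{rk}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\qlbar}{\overline{\mathbb{Q}}_\ell}
\newcommand{\fqbar}{\overline{\mathbb{F}}_q}
\newcommand{\btilde}{\widetilde{\mathcal{B}}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\Gh}{\widehat{G}}

\title[Tensor products and the Deligne--Simpson problem]{Tensor products for finite reductive groups and the Deligne--Simpson problem}
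\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Lusztig's map from irreducible representations of a finite reductive group $G(\F_q)$ to conjugacy classes in the complex dual group is compatible with multiplication. If a tensor product of irreducible representations has a nonzero invariant vector, then the closures of the corresponding classes contain elements whose product is $1$. There is no hypothesis on $G$, on $q$, or on the representations. The proof turns an invariant vector into a depth zero automorphic form on the projective line, and applies V.~Lafforgue's correspondence together with Salmon's description of local monodromy by two-sided cells. A purity argument for the horocycle correspondence handles non-split groups and small fields. We also prove a converse for degenerate principal series, one of which is induced from a Borel subgroup.
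\end{abstract}

\maketitle

\section{Introduction}

For conjugacy classes $\oo_1,\dots,\oo_k$ in a complex reductive group, the Deligne--Simpson problem \cite{Simpson} asks, in its version for closures, whether
\begin{equation}\label{eqn:DS}
1\in\overline{\oo_1}\cdots\overline{\oo_k}.
\end{equation}
For $GL_n$ this was solved by Crawley-Boevey \cite{CB} in terms of roots of star-shaped quivers. Hausel, Letellier and Rodriguez-Villegas \cite{HLRV} found that the same quivers govern tensor products of generic tuples of split semisimple characters of $GL_n(\F_q)$. Letellier \cite{Letellier} treated generic tuples of arbitrary characters, and Scognamiglio \cite{Scognamiglio} treated split semisimple tuples without genericity. Letellier and Scognamiglio \cite{LeSc} studied the pair $(SL_n,PGL_n)$ and interpreted the relationship as a form of Langlands duality.

These arguments depend on quivers and symmetric functions, and much less is known outside type $A$. The closest work that we know is that of Nam \cite{Nam}, which relates tensor products of irreducible principal series to additive character varieties. Our aim is to prove a relationship with \eqref{eqn:DS} that holds for every finite reductive group and all of its irreducible representations.

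We first fix some notation. Let $G$ be a connected reductive group over a finite field $\F_q$ of characteristic $p$, and let $\Gh$ be its dual group over $\C$. Lusztig's classification \cite{Lus84} assigns to an irreducible representation $\zeta$ of $G(\F_q)$ a semisimple parameter $\lambda\in\Gh$ and a two-sided cell. The cell determines a special unipotent element $u$ in the centralizer of $\lambda$, up to conjugacy. We write $\oo_\zeta$ for the conjugacy class of $\lambda u$. In our normalization, the trivial representation gives $\{1\}$ and the Steinberg representation gives the regular unipotent class. The degree polynomial of $\zeta$ has degree $A(\zeta)=\frac12\dim\oo_\zeta$ in $q$.

\begin{theorem}\label{thm:main}
Let $\zeta_1,\dots,\zeta_k$ be irreducible representations of $G(\F_q)$. If $\zeta_1\otimes\dots\otimes\zeta_k$ has a nonzero invariant vector, then there are $g_i\in\overline{\oo_{\zeta_i}}$ with $g_1\cdots g_k=1$.

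More generally, let $R$ be an \'etale $\F_q$-algebra of degree $k$, and let $\zeta$ be an irreducible representation of $G(R)$ with a nonzero $G(\F_q)$-invariant vector. Then the closure of $\oo_\zeta\subset\Gh^k$ contains a tuple with product $1$.
\end{theorem}

The first assertion is the case $R=\F_q^k$ of the second. The theorem imposes no condition when all the $\zeta_i$ are unipotent, but as soon as one of them is not, the cells of all of them enter. For example, let $G$ be split, simple and simply laced, and let $\zeta$ be the unipotent representation attached to the reflection representation of the Weyl group. Then $\oo_\zeta$ is the class of root elements. Two root elements generate a unipotent group or lie in a common root $SL_2$. Hence every constituent of $\zeta\otimes\zeta$ has its semisimple parameter in the image of a coroot of $\Gh$.

The theorem also has a numerical consequence. Let $\lambda_i\in\widehat T$ be the parameter of $\zeta_i$, and let $W$ be the Weyl group. We call the tuple \emph{generic} if no product $w_1(\lambda_1)\cdots w_k(\lambda_k)$ with $w_i\in W$ lies in the derived group of a proper Levi subgroup containing $\widehat T$.

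\begin{corollary}\label{cor:generic}
If $(\zeta_1,\dots,\zeta_k)$ is generic and $\sum_iA(\zeta_i)<\dim G/Z(G)$, then $\zeta_1\otimes\dots\otimes\zeta_k$ has no nonzero invariant vector.
\end{corollary}

Although Theorem~\ref{thm:main} mentions only a finite group and a complex group, the proof passes through a function field. An invariant vector defines a function on the moduli stack of $G$-bundles on $\mathbb P^1$ with level structure at $k$ points, supported on the trivial bundle. A constant term of this function is a cusp form on a Levi subgroup, to which V.~Lafforgue \cite{Lafforgue} attaches Galois representations. Salmon's theorem \cite{Salmon} places their local monodromies in the required closures, and the relation in the tame fundamental group gives \eqref{eqn:DS}. The idea of producing local systems from explicit automorphic functions on $\mathbb P^1$ comes from Gross \cite{Gross}, Heinloth--Ng\^o--Yun \cite{HNY} and Yun \cite{Yun}, who work in rigid situations.

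This argument requires a split group and $k$ rational points on the line. To remove these requirements, we show that the existence of an invariant vector is a geometric property of the cells. It survives passage to a suitable large splitting field, at the cost of moving to smaller cells.

We do not prove a converse for all representations. We do prove one in the following setting, with no genericity assumption. Let $G$ be split, and let $P_i$ be standard parabolic subgroups with Levi factors $L_i$ and dual parabolic subgroups $\widehat L_i\widehat U_i$. Let $t_i\in Z(\widehat L_i)^\circ$ have finite order prime to $p$. When $t_i^{q^m-1}=1$, it defines a character of $L_i(\F_{q^m})$, and we write $I_m(t_i)$ for the parabolic induction of this character to $G(\F_{q^m})$. Let $C(t_i)$ be the union of the conjugates of $t_i\widehat U_i$. This is the closure of a conjugacy class of $\Gh$.

\begin{theorem}\label{thm:converse}
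Suppose that $k\ge2$ and that $P_k$ is a Borel subgroup. The following are equivalent.
\begin{enumerate}
\item $I_m(t_1)\otimes\dots\otimes I_m(t_k)$ has a nonzero invariant vector for some $m$.
\item It has a nonzero invariant vector for all sufficiently divisible $m$.
\item $1\in C(t_1)\cdots C(t_k)$.
\end{enumerate}
\end{theorem}

If the centralizer of $t_i$ is $\widehat L_i$, then $I_m(t_i)$ is irreducible and $C(t_i)$ is its class. For such tuples, the condition in Theorem~\ref{thm:main} is therefore exact up to extension of the field.

In Section~\ref{sec:cells}, we review the classes $\oo_\zeta$ and bound their change under parabolic induction. In Section~\ref{sec:horocycle}, we use the horocycle correspondence to pass to split groups over large fields. In Section~\ref{sec:langlands}, we construct the automorphic forms and prove Theorem~\ref{thm:main} and Corollary~\ref{cor:generic}. Finally, in Section~\ref{sec:converse}, we prove Theorem~\ref{thm:converse} by applying Theorem~\ref{thm:main} to both a group and its dual.

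\section{Two-sided cells and conjugacy classes}\label{sec:cells}

\subsection{Conventions}

Fix a prime $\ell\ne p$, an isomorphism $\qlbar\cong\C$, and a topological generator $\gamma$ of $\varprojlim_{p\nmid n}\mu_n(\fqbar)$. Evaluating monodromy at $\gamma$ identifies Kummer local systems on a torus $T$ with elements of $\widehat T$ of finite order prime to $p$. We denote the set of these elements by $\mathfrak s$.

The literature uses both this identification and its inverse. Condition \eqref{eqn:DS} is unchanged if we permute the classes or invert all of them at once. Each change of sign convention below affects all $k$ classes at once, so we do not keep track of it.

\subsection{Review of Lusztig's classification}

Assume for now that $G$ has connected center. Let $F$ be the Frobenius, fix $F$-stable subgroups $T\subset B=TU$, and put $\mathcal B=G/B$ and $\btilde=G/U$. For $\lambda\in\mathfrak s$, the centralizer $\Gh_\lambda$ is connected, with Weyl group $W_\lambda$.

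For $w\in W$, the element $\lambda$ defines a rank one local system on the locus in $\btilde\times\btilde$ of pairs in relative position $w$. Let $\mathbb L^w_\lambda$ be its intermediate extension. It is pure and $G$-equivariant, and in each variable it is $T$-equivariant against a Kummer local system. We indicate pullbacks of a complex $K$ on $\btilde\times\btilde$ by writing its arguments, as in $K(x,y)$.

We call $(w,\lambda)$ \emph{$F$-compatible} if the complex $\mathbb L^w_\lambda(x,gF(x))$ on $\btilde\times G$ descends to $\mathcal B\times G$. Its direct image on $G$ is then the horocycle transform $\chi(\mathbb L^w_\lambda)$. This is a direct sum of shifts of local systems attached, through the Lang covering, to representations of $G(\F_q)$. These representations form the intersection cohomology of a Deligne--Lusztig variety.

The set $W\times\mathfrak s$ is partitioned into two-sided cells. The cells over the $W$-orbit of $\lambda$ correspond to those of $W_\lambda$, and we order them so that the longest element of $W_\lambda$ lies in the smallest cell. Each cell $\cc$ gives a special unipotent class $u_\cc$ of $\Gh_\lambda$, and hence a class $\oo_\cc$ of $\Gh$. The class $u_\cc$ is also the one attached to the affine cell containing $\cc$ \cite{Lus89}, which is the definition used in \cite{Salmon}. The two orders agree \cite{Geck}, so
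\[
\cc'\le\cc\quad\Longrightarrow\quad\oo_{\cc'}\subset\overline{\oo_\cc}.
\]
Each irreducible representation $\zeta$ belongs to a cell $\cc(\zeta)$, and by definition $\oo_\zeta=\oo_{\cc(\zeta)}$. We write $u_\zeta=u_{\cc(\zeta)}$.

For a unipotent class $u$ of a Levi subgroup, let $\Sat(u)$ be the class of the ambient group that contains it, and let $\Ind(u)$ be the induced class. Lusztig--Spaltenstein duality $d$ reverses the closure order and satisfies
\begin{equation}\label{eqn:duality}
d(\Sat(u))=\Ind(d(u)),\qquad d^2(v)\ge v,
\end{equation}
with $d^2(v)=v$ for special $v$ \cite[Chapter~III]{Spaltenstein}.

We use the following known facts from \cite[Chapters~1, 4--6, 8 and 12]{Lus84}. See \cite[Section~6]{Lus17} for the form in which we state (1), and \cite{LY} for the sheaves in (3).

\begin{proposition}[Lusztig]\label{prop:lusztig}\leavevmode
\begin{enumerate}
\item Each irreducible $\zeta$ occurs in $\chi(\mathbb L^w_\lambda)$ for some $F$-compatible $(w,\lambda)\in\cc(\zeta)$. If $\zeta$ occurs in $\chi(\mathbb L^w_\lambda)$ and $(w,\lambda)\in\cc$, then $\cc(\zeta)\le\cc$.
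\item The Alvis--Curtis dual of $\zeta$ has the same semisimple parameter as $\zeta$, and its unipotent class is $d(u_\zeta)$.
\item Suppose that $G$ is split and $\lambda^{q-1}=1$. The endomorphism algebra of the principal series with parameter $\lambda$ is the Iwahori--Hecke algebra of $W_\lambda$. The constituent attached to a simple module belongs to the cell of that module. Up to a scalar and an isomorphism between principal series, the trace function of $\mathbb L^w_\lambda$ acts as a Kazhdan--Lusztig basis element in the cell of $(w,\lambda)$.
\end{enumerate}
\end{proposition}

A Kazhdan--Lusztig basis element in $\cc$ acts by zero on a simple module unless the cell of that module is $\le\cc$. Part (3) therefore has the following consequence.

\begin{corollary}\label{cor:kernel}
In the setting of (3), let $(w,\lambda)\in\cc$, and regard the trace function of $\mathbb L^w_\lambda$ as the kernel of an operator on functions on $\btilde(\F_q)$. Every irreducible constituent $\zeta$ of its image satisfies $\oo_\zeta\subset\overline{\oo_\cc}$.
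\end{corollary}

For general $G$, choose a regular embedding $G\subset G'$, so that $G'$ has connected center and the same derived group. Choose an irreducible representation $\zeta'$ of $G'(\F_q)$ whose restriction contains $\zeta$. Then $\oo_\zeta$ is the image of $\oo_{\zeta'}$ under $\widehat{G'}\to\Gh$. Two choices of $\zeta'$ differ by a character of $G'(\F_q)/G(\F_q)$, and they give the same image.

\subsection{Compatibility with parabolic induction}

\begin{lemma}\label{lem:induction}
Let $G$ be split with connected center, and let $M$ be a standard Levi subgroup. Let $\eta$ be an irreducible representation of $M(\F_q)$ with parameter $\lambda$, and let $\zeta$ be a constituent of its parabolic induction. Then $\zeta$ has parameter $\lambda$, and
\[
\Sat(u_\eta)\le u_\zeta\le\Ind(u_\eta)
\]
as unipotent classes of $\Gh_\lambda$. In particular, $\oo_\eta\subset\overline{\oo_\zeta}$.
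\end{lemma}

\begin{proof}
The group $M$ has connected center. By Proposition~\ref{prop:lusztig}(1), $\eta$ occurs in the horocycle transform for $M$ of some $\mathbb L^w_{\lambda'}$ with $(w,\lambda')\in\cc(\eta)$. Since $w$ lies in the Weyl group of $M$, its closed Deligne--Lusztig variety for $G$ is induced from the one for $M$. Thus $\zeta$ occurs in the horocycle transform of $\mathbb L^w_{\lambda'}$ for $G$. It follows that $\cc(\zeta)\le\cc$, where $\cc$ is the cell for $G$ containing $\cc(\eta)$. Truncated induction of special representations corresponds to induction of unipotent classes \cite{LuSp}, so $u_\cc=\Ind(u_\eta)$. This proves the upper bound.

Alvis--Curtis duality commutes with parabolic induction. The upper bound for the dual representations therefore gives
\[
d(u_\zeta)\le\Ind(d(u_\eta))=d(\Sat(u_\eta)).
\]
Applying $d$ and using \eqref{eqn:duality}, we obtain $u_\zeta\ge d^2(\Sat(u_\eta))\ge\Sat(u_\eta)$.
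\end{proof}

\section{Invariant vectors and the horocycle correspondence}\label{sec:horocycle}

In this section we change the Frobenius. An invariant vector shows that a certain complex is nonzero. That complex is mixed, so its trace functions could vanish by cancellation. We avoid this by replacing it with a pure complex.

\begin{proposition}\label{prop:split}
Let $G$ have connected center, and let $R$ and $\zeta$ be as in Theorem~\ref{thm:main}. There are a finite extension $\F_Q$ splitting $G$, with $Q\ge k$, and irreducible representations $\zeta_1,\dots,\zeta_k$ of $G(\F_Q)$ such that
\[
(\zeta_1\otimes\dots\otimes\zeta_k)^{G(\F_Q)}\ne0,\qquad
\oo_{\zeta_1}\times\dots\times\oo_{\zeta_k}\subset\overline{\oo_\zeta}.
\]
\end{proposition}

\begin{proof}
Let $H=\Res_{R/\F_q}G$. Over $\fqbar$ we have $H=G^k$, with $G$ embedded diagonally. Throughout this proof, $T$, $U$, $\mathcal B$ and $\btilde$ refer to $H$. Choose $K=\mathbb L^w_\lambda$ with $(w,\lambda)\in\cc(\zeta)$ such that $\zeta$ occurs in $\chi(K)$.

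We first express the hypothesis without reference to $F$. Let $\mathcal V$ be the local system on $H$ attached to $\zeta$. Its restriction to $G$ is attached to $\zeta|_{G(\F_q)}$ through the Lang covering of $G$. Translations act trivially on $H^*_c(G)$ because $G$ is connected. Hence
\[
H^*_c(G,\mathcal V|_G)=\big(H^*_c(G)\otimes\zeta\big)^{G(\F_q)}=H^*_c(G)\otimes\zeta^{G(\F_q)}\ne0.
\]
A shift of $\mathcal V$ is a summand of $\chi(K)$. By proper base change, the descent of $K(x,gF(x))$ to $\mathcal B\times G$ has nonzero compactly supported cohomology. So does its restriction to some fiber of the projection to $\mathcal B$. We obtain geometric points $x_0$ and $y_0=F(x_0)$ of $\btilde$ such that
\begin{equation}\label{eqn:nonzero}
R\Gamma_c\big(G,K(x_0,gy_0)\big)\ne0.
\end{equation}

Let $\mathcal L$ be the Kummer local system with $K(x,yt)\cong K(x,y)\otimes\mathcal L(t)$. Define
\[
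a\colon G\times T\to\btilde,\quad(g,t)\mapsto gy_0t,
\qquad\mathcal G=a_!(\qlbar\boxtimes\mathcal L^{-1}).
\]
For a complex $\mathcal F$ on $\btilde$, write $K\star\mathcal F=p_{1!}(K\otimes p_2^*\mathcal F)$. The stalk of $K\star\mathcal G$ at $x_0$ is the tensor product of \eqref{eqn:nonzero} with $R\Gamma_c(T)$. In particular, $K\star\mathcal G\ne0$.

Choose a finite extension $\F_{Q_0}$ with $Q_0\ge k$ which splits $G$ and $R$, over which $y_0$ is defined, and for which $\lambda^{Q_0-1}=1$. All of the complexes above are defined over this field. By d\'evissage, some simple constituent $\mathcal P$ of a perverse cohomology sheaf of $\mathcal G$ satisfies $K\star\mathcal P\ne0$. It is pure \cite[5.3.4]{BBD}. Since $G\times T$ is connected, $\mathcal P$ inherits from $\mathcal G$ its $G$-equivariance and its $T$-equivariance against $\mathcal L^{-1}$.

Consider the smooth surjection
\[
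\btilde\times H\to\btilde\times\btilde,\qquad(x,h)\mapsto(hx,hU).
\]
By the $H$-equivariance of $K$, it pulls $K\otimes p_2^*\mathcal P$ back to an external product of pure shifted perverse sheaves. Thus $K\otimes p_2^*\mathcal P$ is itself a pure shifted perverse sheaf. It is $T$-equivariant in the second variable, so it descends to a pure complex $\mathcal E$ on $\btilde\times\mathcal B$. As $\mathcal B$ is proper, the direct image $\mathcal N$ of $\mathcal E$ on $\btilde$ is pure.

The compactly supported direct image of $\qlbar$ along a $T$-torsor has geometrically constant cohomology sheaves. Therefore $K\star\mathcal P$ is an iterated extension of shifts and twists of $\mathcal N$, and so $\mathcal N\ne0$. The perverse cohomology sheaves of $\mathcal N$ have distinct weights, so its class in the Grothendieck group is nonzero. By the Chebotarev theorem \cite[1.1.2]{Laumon}, its trace function $\tau_{\mathcal N}$ is nonzero over some extension $\F_Q$ of $\F_{Q_0}$. The trace formula gives
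\[
\tau_{\mathcal N}(x)=\frac1{|T(\F_Q)|}\sum_{y\in\btilde(\F_Q)}\tau_K(x,y)\,\tau_{\mathcal P}(y).
\]

The function $\tau_{\mathcal P}$ is $G(\F_Q)$-invariant, and hence so is $\tau_{\mathcal N}$. Thus the image of the operator with kernel $\tau_K$ contains a nonzero $G(\F_Q)$-invariant vector. This image is a representation of $H(\F_Q)=G(\F_Q)^k$. Choose an irreducible constituent $\zeta_1\boxtimes\dots\boxtimes\zeta_k$ with a nonzero $G(\F_Q)$-invariant vector, and apply Corollary~\ref{cor:kernel}.
\end{proof}

\section{The depth zero Langlands correspondence on the projective line}\label{sec:langlands}

\subsection{Local monodromy of Langlands parameters}

Let $E$ be the function field of $\mathbb P^1_{\F_q}$, with adeles $\A$ and integral adeles $\mathbb O$. Fix distinct points $x_1,\dots,x_k\in\mathbb P^1(\F_q)$. The tame inertia group at each $x_i$ is canonically $\varprojlim\mu_n(\fqbar)$, so $\gamma$ gives a generator at all of them.

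Let $M$ be a split reductive group with connected center $Z_M$. Let $\mathcal K^+$ be the kernel of the evaluation map $M(\mathbb O)\to M(\F_q)^k$, and let $\Xi$ be a cocompact lattice in $Z_M(E)\backslash Z_M(\A)$. The first part of the next statement is from \cite{Lafforgue}, and the second is the first assertion of \cite[Theorem~1.1]{Salmon}.

\begin{theorem}[V.~Lafforgue, Salmon]\label{thm:input}\leavevmode
\begin{enumerate}
\item The space of cuspidal functions on $M(E)\backslash M(\A)/\mathcal K^+\Xi$ has an $M(\F_q)^k$-stable decomposition $\bigoplus_\rho\mathfrak H_\rho$. Here $\rho$ runs over conjugacy classes of continuous semisimple homomorphisms $\mathrm{Gal}(\overline E/E)\to\widehat M(\qlbar)$ that are unramified outside the $x_i$.
\item Suppose that an irreducible representation $\eta$ of the $i$th factor $M(\F_q)$ occurs in $\mathfrak H_\rho$. Then $\rho$ is tame at $x_i$, and it sends the generator $\gamma$ at $x_i$ into $\overline{\oo_\eta}$.
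\end{enumerate}
\end{theorem}

\begin{remark}
We do not use the further assertion in \cite{Salmon} that the closure can be omitted for elliptic $\rho$. That assertion needs an additional hypothesis: an irreducible unramified principal series of $GL_2$ contains both the trivial and the Steinberg representation of $GL_2(\F_q)$, and these have different classes.
\end{remark}

\subsection{From invariant vectors to cusp forms}

\begin{lemma}\label{lem:cusp}
Let $G$ be split with connected center, and suppose that $\zeta_1\otimes\dots\otimes\zeta_k$ has a nonzero invariant vector. Then there are a standard Levi subgroup $M$, a lattice $\Xi$, and irreducible representations $\eta_i$ of $M(\F_q)$ with the following properties.
\begin{enumerate}
\item Each $\zeta_i$ occurs in the parabolic induction of $\eta_i$.
\item The representation $\eta_1\boxtimes\dots\boxtimes\eta_k$ occurs in the cuspidal functions on $M(E)\backslash M(\A)/\mathcal K^+\Xi$.
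\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be the dual of $\zeta_1\boxtimes\dots\boxtimes\zeta_k$, with $G(\mathbb O)$ acting through evaluation at the $x_i$. Choose a nonzero $v\in V$ fixed by the diagonal $G(\F_q)$. Since $G(E)\cap G(\mathbb O)=G(\F_q)$, the formula
\[
f(\delta\kappa)=\kappa^{-1}v\qquad(\delta\in G(E),\ \kappa\in G(\mathbb O))
\]
is well defined. Extend it by zero to a function $f\colon G(E)\backslash G(\A)\to V$.

Choose a standard parabolic subgroup $P=MN$, possibly $G$, that is minimal among those whose constant term $f_P$ is nonzero. By the Iwasawa decomposition, $h=f_P|_{M(\A)}$ is nonzero. It is cuspidal by the minimality of $P$ and the transitivity of constant terms. It is $M(\mathbb O)$-equivariant. For $n\in N(\mathbb O)$ we have $n^{-1}h(m)=f_P(mn)=h(m)$, so $h$ takes values in the $N(\F_q)^k$-invariants of $V$.

After projecting to a suitable irreducible summand, we may assume that $h$ is nonzero and takes values in the dual of $\eta_1\boxtimes\dots\boxtimes\eta_k$, where $\eta_i\subset\zeta_i^{N(\F_q)}$. Frobenius reciprocity gives (1).

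It remains to arrange invariance under a lattice. The degree map $M(\A)\to\Hom(X^*(M),\mathbb Z)$ is trivial on $M(E)$, on $M(\mathbb O)$, and on the adelic points of unipotent radicals. We may therefore restrict $h$ to one fiber on which it is nonzero, keeping all of the properties above. Let $\Xi$ be obtained by evaluating the cocharacters of $Z_M$ on an idele of degree one. The degree map is injective on $\Xi$, so the $\Xi$-translates of $h$ have disjoint supports. Their sum is a nonzero $\Xi$-invariant cuspidal function. Pairing its values with vectors of $\eta_1\boxtimes\dots\boxtimes\eta_k$ gives (2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We first reduce to connected center. Choose a regular embedding $G\subset G'$ and an irreducible representation $\zeta'$ of $G'(R)$ above $\zeta$. The $G(\F_q)$-invariants of $\zeta'$ form a nonzero representation of the abelian group $(G'/G)(\F_q)$, so they contain a character. Extend this character to $(G'/G)(R)$, and twist $\zeta'$ by its inverse. Now $\zeta'$ has a nonzero $G'(\F_q)$-invariant vector. A solution for $\zeta'$ maps to a solution for $\zeta$ under $\widehat{G'}\to\Gh$.

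By Proposition~\ref{prop:split}, we may further assume that $G$ is split, that $R=\F_q^k$, and that $q\ge k$. Choose the points $x_i$, and take $M$ and $\eta_i$ from Lemma~\ref{lem:cusp}. By Theorem~\ref{thm:input}(1), the representation $\eta_1\boxtimes\dots\boxtimes\eta_k$ occurs in a single $\mathfrak H_\rho$. By part (2), $\rho$ is tame at every $x_i$. It therefore gives a homomorphism
\[
\pi_1^t\big(\mathbb P^1_{\fqbar}\setminus\{x_1,\dots,x_k\}\big)\to\widehat M(\qlbar)\subset\Gh(\C).
\]

Lift the marked line to characteristic zero. By Grothendieck's specialization theorem \cite[Expos\'e~XIII, 2.12]{SGA1}, the standard loops on the complex punctured line give inertia generators $\gamma_i$ at $x_i$ with $\gamma_1\cdots\gamma_k=1$. All of them correspond to the same generator of $\varprojlim\mu_n(\fqbar)$, namely the reduction of $(e^{2\pi\sqrt{-1}/n})_n$. The group $\mathrm{Aut}(\C)$ acts transitively on compatible systems of primitive roots of unity, so we can choose the complex embedding to make this generator $\gamma$.

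Put $g_i=\rho(\gamma_i)$. Then $g_1\cdots g_k=1$. Theorem~\ref{thm:input}(2) and Lemma~\ref{lem:induction} give $g_i\in\overline{\oo_{\eta_i}}\subset\overline{\oo_{\zeta_i}}$. \qed

\subsection{The generic case}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
Suppose that there is a nonzero invariant vector. Take $g_i$ as in Theorem~\ref{thm:main}, and let $\Gamma$ be the group that they generate.

Suppose that $\Gamma$ lies in a proper parabolic subgroup, which we may take to be standard, with Levi factor $\widehat M$. The image of $g_i$ in $\widehat M/[\widehat M,\widehat M]$ is that of some $w_i(\lambda_i)$. The relation $g_1\cdots g_k=1$ then contradicts genericity. So $\Gamma$ lies in no proper parabolic subgroup.

It follows that $\widehat{\mathfrak g}^\Gamma$ is the center of $\widehat{\mathfrak g}$. Indeed, the stabilizer of a nonzero nilpotent element lies in its Jacobson--Morozov parabolic subgroup, and the stabilizer of a noncentral semisimple element of $\widehat{\mathfrak g}$ is a proper Levi subgroup.

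Scott's inequality \cite{Scott} states that
\[
\sum_i\dim V/V^{g_i}\ge\dim V/V^\Gamma+\dim V^*/(V^*)^\Gamma
\]
for every finite-dimensional representation $V$ of $\Gamma$. For $V=\widehat{\mathfrak g}$, the left side is at most $\sum_i\dim\oo_{\zeta_i}=2\sum_iA(\zeta_i)$, and the right side is $2\dim G/Z(G)$. This contradicts the hypothesis.
\end{proof}

\section{A converse for degenerate principal series}\label{sec:converse}

We keep the notation of Theorem~\ref{thm:converse}, and we regard $G$ as a split group over $\mathbb Z$. Put
\[
X=\bigoplus_iX^*(L_i),\qquad\mathcal Z=X\otimes\C^\times=\prod_iZ(\widehat L_i)^\circ.
\]
The last factor of $\mathcal Z$ is $\widehat T$, and we let $W$ act on this factor only. Let $D\subset\mathcal Z$ be the set of tuples $t$ with $1\in C(t_1)\cdots C(t_k)$.

Let $\Lambda_G\subset X$ be the subgroup generated by the tuples of dominant weights $(\mu_i)\in X$ for which the tensor product of highest weight representations $V_{\mu_1}\otimes\dots\otimes V_{\mu_k}$ has a nonzero $G(\C)$-invariant vector. Let $\mathcal A\subset\mathcal Z$ be the image of $\Lambda_G\otimes\C^\times$. It is a subtorus of dimension $\rk\Lambda_G$. Define $\Lambda_{\Gh}$ in the same way, using the dual parabolic subgroups. We will show that $\overline D=W\cdot\mathcal A$.

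\subsection{Constructing invariant vectors}

\begin{lemma}\label{lem:necessary}
Condition (1) of Theorem~\ref{thm:converse} implies condition (3).
\end{lemma}

\begin{proof}
Some tuple of irreducible constituents $\zeta_i\subset I_m(t_i)$ has a nonzero invariant vector in its tensor product. By Theorem~\ref{thm:main}, it suffices to show that $\oo_{\zeta_i}\subset C(t_i)$. After extending the inducing character along a regular embedding, we may assume that $G$ has connected center.

The class of the inducing character is $\{t_i\}$. By Lemma~\ref{lem:induction}, $u_{\zeta_i}$ lies in the closure of the class of $\Gh_{t_i}$ induced from the trivial class of $\widehat L_i$. This closure is the union of the $\Gh_{t_i}$-conjugates of $\widehat U_i\cap\Gh_{t_i}$, which gives the claim.
\end{proof}

\begin{lemma}\label{lem:torus}
If $t\in\mathcal A$ has finite order prime to $p$, then it satisfies condition (2) of Theorem~\ref{thm:converse}. Consequently $\mathcal A\subset\overline D$.
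\end{lemma}

\begin{proof}
Choose generators $\mu^1,\dots,\mu^r$ of $\Lambda_G$ among the tuples used to define it. By the Borel--Weil theorem, the line bundle attached to $\mu^j$ on $\mathcal X=\prod_iG/P_i$ has a nonzero invariant section over $\mathbb Q$. Scale it to a primitive section over $\mathbb Z$. Its reduction modulo $p$ is a nonzero invariant section.

For all large $m$, there is a point $x=(h_iP_i)\in\mathcal X(\F_{q^m})$ at which none of these $r$ sections vanishes. The stabilizer of $x$ then acts trivially on the fibers of the line bundles at $x$. That is, every $g$ in the stabilizer satisfies
\begin{equation}\label{eqn:stabilizer}
\prod_i\mu_i^j(h_i^{-1}gh_i)=1\qquad(1\le j\le r).
\end{equation}

Write $t=\prod_j\mu^j(z_j)$, where the $z_j$ are roots of unity of order prime to $p$. For sufficiently divisible $m$, each $z_j$ defines a character $\omega_j$ of $\F_{q^m}^\times$. The character of $P_i(\F_{q^m})$ defined by $t_i$ is then $\theta_i=\prod_j\omega_j\circ\mu^j_i$. By \eqref{eqn:stabilizer}, the character $g\mapsto\prod_i\theta_i(h_i^{-1}gh_i)$ of the stabilizer is trivial. By Mackey's formula, the orbit of $x$ supports a nonzero invariant vector of $\bigotimes_iI_m(t_i)$.

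Points of finite order prime to $p$ are Zariski dense in $\mathcal A$, so the last assertion follows from Lemma~\ref{lem:necessary}.
\end{proof}

\subsection{Comparison with the additive problem}

\begin{lemma}\label{lem:dimension}
The variety $\overline D/W$ is irreducible, and its dimension is at most $\rk\Lambda_{\Gh}$.
\end{lemma}

\begin{proof}
Write $[g]\in\widehat T/W$ for the class of the semisimple part of $g$. Since $P_k$ is a Borel subgroup, $C(t_k)$ consists of all $g$ with $[g]=[t_k]$. For general $t_i\in Z(\widehat L_i)^\circ$, every element of $t_i\widehat U_i$ is conjugate to $t_i$. Thus $\overline D/W$ is the closure of the image of
\[
\Phi\colon\prod_{i<k}\big(\Gh\times Z(\widehat L_i)^\circ\big)\to\mathcal Z/W,\qquad
(h_i,t_i)\mapsto\Big((t_i)_{i<k},\Big[\Big(\prod_{i<k}h_it_ih_i^{-1}\Big)^{-1}\Big]\Big).
\]
In particular it is irreducible, and its dimension is the generic rank of $\Phi$.

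Let $\mathfrak z_i$ be the Lie algebra of $Z(\widehat L_i)$. On $\prod_{i<k}(\Gh\times\mathfrak z_i)$, consider the additive analogue
\[
\phi\colon(h_i,a_i)\mapsto\Big((a_i)_{i<k},\Big[-\sum_{i<k}\Ad(h_i)a_i\Big]\Big).
\]
We compare the two maps by the classical Riemann--Hilbert map for small residues. Fix distinct points $b_i\in\C$ for $i<k$, and consider the connection
\[
d-\frac1{2\pi\sqrt{-1}}\sum_{i<k}A_i\frac{dz}{z-b_i},\qquad A_i\in\widehat{\mathfrak g}.
\]
Its monodromy along standard loops defines a holomorphic map $(A_i)\mapsto(g_i)$ whose differential at $0$ is the identity. This map is therefore invertible near the origin. Small residues are nonresonant, so $g_i$ is conjugate to $\exp A_i$, and $g_1\cdots g_{k-1}$ is conjugate to $\exp\sum_iA_i$.

If $g_i=h_i\exp(a_i)h_i^{-1}$ with $h_i$ near $1$ and $a_i$ small, it follows that $A_i$ is conjugate to $a_i$. Hence $\Phi$ maps a nonempty analytic open set into the exponential of the image of $\phi$. The generic rank of $\Phi$ is therefore at most that of $\phi$.

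The generic rank of $\phi$ can be computed on an open subset of a real form. Identify $\mathfrak z_i$ with $X^*(\widehat L_i)\otimes\C$ by an invariant form. Restrict each $h_i$ to a maximal compact subgroup $\Gh_c$, and each $a_i$ to the real dominant cone in $\mathfrak z_i$. The image is then identified with the set of real dominant tuples $(a_1,\dots,a_k)$ such that
\[
a_i\in\mathfrak z_i,\qquad0\in\sum_{i\le k}\Ad(\Gh_c)a_i.
\]
By the standard relation between moment maps and invariant theory \cite{Kumar}, this set is a rational polyhedral cone. Its integral points are exactly those with a positive multiple for which the tensor product of highest weight representations of $\Gh$ has a nonzero invariant vector. Its dimension is thus $\rk\Lambda_{\Gh}$, and this bounds the generic rank of $\phi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:converse}}

Lemmas~\ref{lem:torus} and~\ref{lem:dimension} give
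\[
\rk\Lambda_G=\dim\mathcal A\le\dim\overline D\le\rk\Lambda_{\Gh}.
\]
This holds for every split group. Applying it to the split group with the dual root datum gives $\rk\Lambda_{\Gh}\le\rk\Lambda_G$, so all of these numbers are equal. As $\overline D/W$ is irreducible, we conclude that $\overline D=W\cdot\mathcal A$.

Suppose that (3) holds. Replacing $t_k$ by a $W$-conjugate does not change the isomorphism class of $I_m(t_k)$, so we may assume that $t\in\mathcal A$. Lemma~\ref{lem:torus} gives (2). Clearly (2) implies (1), and (1) implies (3) by Lemma~\ref{lem:necessary}. \qed

\begin{remark}
The equality $\rk\Lambda_G=\rk\Lambda_{\Gh}$ is not new. It also follows from the theorem of Kapovich, Leeb and Millson \cite{KLM} that the cone in Lemma~\ref{lem:dimension} depends only on the Weyl group.
\end{remark}

The irreducibility in Lemma~\ref{lem:dimension} uses the Borel subgroup, and Lemma~\ref{lem:torus} uses that the representations are induced from characters. We do not know whether these two hypotheses can be removed.

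\begin{question}
Let $G$ be split with connected center, and let $\cc_1,\dots,\cc_k$ be cells with $1\in\overline{\oo_{\cc_1}}\cdots\overline{\oo_{\cc_k}}$. Are there an integer $m$ and irreducible representations $\zeta_i$ of $G(\F_{q^m})$, with $\cc(\zeta_i)\le\cc_i$, whose tensor product has a nonzero invariant vector?
\end{question}

\end{document}
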